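\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\bar d}
\newcommand{\RR}{\mathfrak R}

\title{Short proofs for powers of Hamilton cycles in oriented and directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeBiasio, Han, Lo, Molla, Piga and Treglown proved that minimum total degree $(8/5+o(1))n$ forces the square of a Hamilton cycle in an $n$-vertex digraph. They also proved that minimum semi-degree $(1/2-2^{-\Theta(k)})n$ is the threshold for the $k$th power of a Hamilton cycle in an oriented graph. We give short, self-contained proofs of both theorems, without the regularity lemma, the blow-up lemma, dependent random choice, or any earlier theorem on tilings or Hamilton cycles. For oriented graphs our argument is a greedy construction, and we improve the constants in both the upper and the lower bound.
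\end{abstract}

\maketitle

\section{Introduction}
The \emph{$k$th power of a Hamilton cycle} is a cyclic ordering of all the vertices of a graph in which each vertex is joined to the next $k$ vertices. For $k=2$ it is called the \emph{square of a Hamilton cycle}. P\'osa and Seymour conjectured that minimum degree $kn/(k+1)$ guarantees this structure in an $n$-vertex graph, and Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} confirmed this for large $n$ by the regularity method. For squares there are also elementary arguments~\cite{CDK,FK1,FK2}. Here we give elementary proofs of two directed analogs, in which every edge is required to point forwards along the cycle.

\subsection{Powers of Hamilton cycles in digraphs}
A \emph{digraph} has no loops and at most one edge in each direction between two vertices. Its \emph{minimum total degree} $\delta(G)$ is the least value of $d^+(v)+d^-(v)$. DeBiasio, Han, Lo, Molla, Piga and Treglown~\cite[Theorem~1.4]{DHLMPT} proved the following result, and showed that the constant $8/5$ is optimal.

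\begin{theorem}\label{thm:square}
Let $\eta>0$ and let $n$ be sufficiently large in terms of $\eta$. Every $n$-vertex digraph $G$ with $\delta(G)\ge(8/5+\eta)n$ contains the square of a Hamilton cycle.
\end{theorem}

Their proof combines the regularity and blow-up lemmas with a tiling theorem, a Tur\'an-type theorem, an absorbing path and a connecting lemma that takes several pages. Wang, Wei and Yan~\cite{WWY} have since found the exact threshold for large $n$. They need no absorbing path, but they retain the regularity method and add a stability analysis. We do not recover their exact result. Our proof of Theorem~\ref{thm:square} consists of three short counting lemmas and the choice of one random set.

\subsection{Powers of Hamilton cycles in oriented graphs}
An \emph{oriented graph} is a digraph with at most one edge between any two vertices. Its \emph{minimum semi-degree} $\delta^0(G)$ is the least of its in- and outdegrees. For tournaments, Bollob\'as and H\"aggkvist~\cite{BH} showed that $\delta^0(G)\ge(1/4+o(1))n$ forces the $k$th power of a Hamilton cycle, and Dragani\'c, Munh\'a Correia and Sudakov~\cite{DMS} obtained a quantitative refinement.

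For general oriented graphs, \cite[Theorem~1.5]{DHLMPT} states that $\delta^0(G)\ge(1/2-10^{-6000k})n$ suffices for $k\ge2$ and large $n$, while $\delta^0(G)>(1/2-4/2^{k/5})n$ does not suffice for $k\ge15$ and large $n$. The proof uses the theorem of~\cite{DMS}, the regularity and blow-up lemmas, dependent random choice and a martingale inequality. We know of no other proof. We establish both bounds in a stronger form.

\begin{theorem}\label{thm:main}
Let $k\ge2$.
\begin{enumerate}
\item[(i)] For every $n\ge1$, every $n$-vertex oriented graph $G$ with
\[
\delta^0(G)\ge\left(\frac12-\frac1{2^{600k}}\right)n
\]
contains the $k$th power of a Hamilton cycle.
\item[(ii)] For all sufficiently large $n$, some $n$-vertex oriented graph $G$ with $\delta^0(G)>(1/2-2/2^{k/2})n$ contains no $k$th power of a Hamilton cycle.
\end{enumerate}
\end{theorem}

Section~\ref{sec:overview} outlines the proofs and the ideas they borrow. Section~\ref{sec:ex} proves Theorem~\ref{thm:main}(ii). The lemmas for digraphs and for oriented graphs are in Sections~\ref{sec:di} and~\ref{sec:or}, which are independent of each other. We complete the proofs in Section~\ref{sec:proofs} and close with some remarks in Section~\ref{sec:conc}.

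\subsection*{Notation}
We write $V$ for the vertex set of $G$, $xy$ for the edge from $x$ to $y$, and $N^+(v)$, $N^-(v)$ for the out- and in-neighborhood of $v$. For $X\subseteq V$, missing edges are counted by
\[
\md^{\,+}(v,X):=|X\setminus N^+(v)|,\qquad \md^{\,-}(v,X):=|X\setminus N^-(v)|,\qquad \md(v,X):=\md^{\,+}(v,X)+\md^{\,-}(v,X).
\]
In particular $\md(v,V)=2|V|-d^+(v)-d^-(v)$.

A \emph{$k$-path} is a sequence of distinct vertices $v_1\dots v_\ell$ such that $v_iv_j$ is an edge whenever $1\le j-i\le k$. It goes \emph{from $v_1v_2$ to $v_{\ell-1}v_\ell$}. A \emph{$k$-cycle} is the cyclic version. We write $|P|$ for the number of vertices of $P$.

We write $A\Rightarrow B$ if $ab$ is an edge for all $a\in A$ and $b\in B$; this forces $A\cap B=\emptyset$. A vertex set in an oriented graph is \emph{transitive} if it induces a transitive tournament. Subsets of transitive sets are transitive.

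\section{Overview of the proofs of Theorems~\ref{thm:square} and~\ref{thm:main}}\label{sec:overview}

\emph{Digraphs.} If a vertex $v$ cannot be inserted into a $2$-path $P$, then at least $|P|/2$ edges between $v$ and $P$ are missing. Consequently, deleting a longest $2$-path preserves the density of what is left, and repeated deletion partitions the vertices into few $2$-paths. We join these through a random reservoir and then insert the unused reservoir vertices one by one. The connecting lemma rests on a single local operation, which splices two $2$-paths at a given vertex.

The last insertion step is the way Wang, Wei and Yan~\cite{WWY} finish their proof; extending long square cycles in graphs goes back to Fan and Kierstead~\cite{FK1,FK2}. Sorting vertices by the larger of their two semi-degrees is taken from~\cite{DHLMPT}, and edges inside a common two-way neighborhood are also used in~\cite{WWY}. The simplification comes from using insertion for the covering step as well, and from the splicing operation.

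\emph{Oriented graphs.} Suppose that transitive $k$-sets $L$ and $R$ are consecutive on a $k$-cycle, and that $S$ is transitive with $L\Rightarrow S\Rightarrow R$. Then \emph{any} subset of $S$ can be inserted between $L$ and $R$. We greedily build a $k$-cycle on at most $n/25$ vertices such that every other vertex lies in one of these sets $S$. Since $S$ is optional, later steps are free to use its vertices. Each step adds only $4k$ vertices to the cycle, while most steps take care of $200k$ vertices. Thus no almost covering lemma and no reservoir are needed.

Absorbers and reservoirs come from the method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Chains of transitive sets, shrinking the end of a chain in order to connect it, and borrowing vertices from parts already built all appear in the work on tournaments in~\cite{DMS} and of Gir\~ao, Kor\'andi and Scott~\cite{GKS}. Our connecting lemma is a variant of those in~\cite{DHLMPT,DMS,GKS}, proved by K\H{o}v\'ari--S\'os--Tur\'an counting. The absorber for a single vertex is essentially that of~\cite{DHLMPT}. The simplification comes from letting one short cycle absorb the whole graph.

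\section{The extremal example}\label{sec:ex}

As in~\cite{DHLMPT}, we adapt the random construction of Erd\H{o}s and Moser~\cite{EM}. We make it exactly regular by passing to a double cover, of the kind studied by Babai and Cameron~\cite{BC}. No concentration estimate is then required.

\begin{proposition}\label{prop:ex}
Let $k\ge2$ and $t:=\lfloor2^{k/2-1}\rfloor$. There is an oriented graph $H$ on $2t$ vertices, with all in- and outdegrees equal to $t-1$, that has no transitive $(k+1)$-set.
\end{proposition}

\begin{proof}
Take $t$ disjoint pairs of vertices. Between any two pairs place one of the two directed $4$-cycles that alternate between them, choosing uniformly and independently. Every vertex has one in-neighbor and one out-neighbor in each other pair.

A transitive set meets each pair at most once. For a sequence of $k+1$ vertices from distinct pairs, all edges point forwards with probability $2^{-k(k+1)/2}$. There are fewer than $(2t)^{k+1}\le2^{k(k+1)/2}$ such sequences, so some outcome has no transitive $(k+1)$-set.
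\end{proof}

To prove Theorem~\ref{thm:main}(ii), blow up the vertices of $H$ into independent sets of size $\lfloor n/(2t)\rfloor$ or $\lceil n/(2t)\rceil$, with $n$ vertices in total. The resulting oriented graph $G$ has no transitive $(k+1)$-set, and so no $k$th power of a Hamilton cycle. Since $2t\ge t+1>2^{k/2-1}$, for large $n$ we have
\[
\delta^0(G)\ge(t-1)\left\lfloor\frac n{2t}\right\rfloor\ge\left(\frac12-\frac1{2t}\right)n-t>\left(\frac12-\frac2{2^{k/2}}\right)n .
\]

\section{Directed graphs: inserting, covering, and connecting lemmas for Theorem~\ref{thm:square}}\label{sec:di}

In this section $G$ is an arbitrary digraph.

\subsection{The inserting and covering lemmas}

\begin{lemma}[Inserting lemma]\label{lem:insert}
Let $P$ be a $2$-path, or a $2$-cycle on at least four vertices. If $v\notin V(P)$ and $\md(v,V(P))<|P|/2$, then $v$ can be inserted into $P$ to give a longer $2$-path or $2$-cycle, respectively.
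\end{lemma}

\begin{proof}
There are at least $|P|$ positions for $v$, counting the two ends if $P$ is a path. A position works if $v$ receives edges from the (at most) two vertices before it and sends edges to the (at most) two vertices after it. Each missing edge between $v$ and $P$ rules out at most two positions, so some position works.
\end{proof}

\begin{lemma}[Covering lemma]\label{lem:cover}
Let $s>0$ and $U\subseteq V$. If $\md(v,U)\le(|U|-s)/2$ for all $v\in U$, then $U$ can be partitioned into $2$-paths, each with at least $s$ vertices.
\end{lemma}

\begin{proof}
We use induction on $|U|$, the empty set being trivial. Let $P$ be a longest $2$-path in $G[U]$. Its last two vertices (or its only vertex) have at least $|U|-2\cdot(|U|-s)/2=s$ common out-neighbors in $U$. By maximality these all lie on $P$, so $|P|\ge s$.

Let $U':=U\setminus V(P)$. By maximality and Lemma~\ref{lem:insert}, each $v\in U'$ has $\md(v,V(P))\ge|P|/2$, and hence $\md(v,U')\le(|U'|-s)/2$. Now apply the induction hypothesis to $U'$.
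\end{proof}

\subsection{The connecting lemma}

\begin{lemma}[Connecting lemma for digraphs]\label{lem:con-di}
Let $\RR\subseteq V$ satisfy $\md(v,\RR)\le2|\RR|/5-20$ for all $v\in V$. For any disjoint edges $ab$ and $cd$ there is a $2$-path from $ab$ to $cd$ with at most $13$ further vertices, all of them in $\RR$.
\end{lemma}

\begin{proof}
Put $D:=2|\RR|/5-20$, so that $5D/2=|\RR|-50$. Let
\[
S:=\{v\in\RR:\md^{\,+}(v,\RR)\le D/2\}.
\]
Every $v\in\RR\setminus S$ has $\md^{\,-}(v,\RR)\le D/2$. Reversing all edges if necessary (and then connecting $dc$ to $ba$), we may therefore assume that $|S|\ge|\RR|/2$.

We shall choose $13$ vertices in all. Call a vertex \emph{new} if it lies in $\RR\setminus\{a,b,c,d\}$ and has not been chosen yet. Any $20$ vertices of $\RR$ always include a new one. This gives the following four facts.
\begin{enumerate}
\item[(F1)] \emph{For any $u_1,\dots,u_5\in V$, not necessarily distinct, some new $y$ has $\sum_{i}\md(u_i,\{y\})\le1$.}

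Indeed, these sums total at most $5D$ over $y\in\RR$, so at most $|\RR|-50$ of them exceed $1$.

\item[(F2)] \emph{For any $u,w\in V$ there is an edge $pq$ on new vertices with $\{u,w\}\Rightarrow\{p,q\}\Rightarrow\{u,w\}$.}

Apply (F1) to $u,u,w,w,w$ to get $p$, and then to $u,u,w,w,p$ to get $q$. Both are joined in both directions to the repeated vertices $u$ and $w$, and at least one of $pq$, $qp$ is an edge. Swap their names if necessary.

\item[(F3)] \emph{Every vertex has a new out-neighbor in $S$.}

Indeed, it has at least $|\RR|/2-D\ge20$ out-neighbors in $S$.

\item[(F4)] \emph{If $s\in S$, then the intersection of $N^+(s)$ with any two in- or out-neighborhoods contains a new vertex.}

Indeed, this intersection omits at most $D/2+2D=|\RR|-50$ vertices of $\RR$.
\end{enumerate}

\begin{claim}[Splicing]\label{clm:splice}
Let $P=\dots p_1p_2p_3$ and $Q=q_1q_2q_3\dots$ be disjoint $2$-paths, and let $x$ be a vertex on neither with $\{p_1,p_2,p_3\}\Rightarrow\{x\}\Rightarrow\{q_1,q_2,q_3\}$. Then, for some new $y$, there is a $2$-path inside $V(P)\cup V(Q)\cup\{x,y\}$ from the first edge of $P$ to the last edge of $Q$.
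\end{claim}

Here all vertices of $P$, $Q$ and $x$ are among $a,b,c,d$ and those already chosen. To prove the claim, apply (F1) to $p_2,p_3,x,q_1,q_2$ to get $y$. Each sequence on the left is a $2$-path provided that the four edges on its right are present:
\[
\begin{array}{l@{\qquad\qquad}llll}
\dots p_1\,p_2\,p_3\;x\,y\;q_1\,q_2\,q_3\dots & p_3y, & xy, & yq_1, & yq_2;\\
\dots p_1\,p_2\;x\,y\;q_1\,q_2\,q_3\dots & p_2y, & xy, & yq_1, & yq_2;\\
\dots p_1\,p_2\,p_3\;y\,x\;q_1\,q_2\,q_3\dots & p_2y, & p_3y, & yx, & yq_1;\\
\dots p_1\,p_2\,p_3\;y\,x\;q_2\,q_3\dots & p_2y, & p_3y, & yx, & yq_2.
\end{array}
\]
At most one of the listed edges is missing, and no edge is listed in all four rows. So one row works, which proves the claim.

We splice twice. By (F2), choose an edge $ux$ whose ends are joined in both directions to $a$ and $b$. By (F3), choose new vertices $s\in S\cap N^+(x)$ and $z\in S\cap N^+(s)$. By (F2), choose an edge $v_1v_2$ whose ends are joined in both directions to $x$ and $s$. Splicing the $2$-paths $abu$ and $v_1v_2s$ at $x$ gives a $2$-path $P$ from $ab$ to $v_2s$.

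Since $s,z\in S$, (F4) lets us choose new vertices, in this order,
\begin{gather*}
r_1\in N^+(s)\cap N^+(v_2)\cap N^-(z),\qquad r_2\in N^+(s)\cap N^+(r_1)\cap N^-(z),\\
w_3\in N^+(z)\cap N^-(c)\cap N^-(d),\qquad w_2\in N^+(z)\cap N^-(w_3)\cap N^-(c),\\
w_1\in N^+(z)\cap N^-(w_2)\cap N^-(w_3).
\end{gather*}
Then $Pr_1r_2$ and $w_1w_2w_3cd$ are disjoint $2$-paths avoiding $z$, and $\{s,r_1,r_2\}\Rightarrow\{z\}\Rightarrow\{w_1,w_2,w_3\}$. Splicing them at $z$ gives a $2$-path from $ab$ to $cd$. We have named $11$ new vertices, and each splice used one more.
\end{proof}

\section{Oriented graphs: connecting and absorbing lemmas for Theorem~\ref{thm:main}}\label{sec:or}

Throughout this section $k\ge2$, $\eps:=2^{-600k}$, and $G$ is an $n$-vertex oriented graph with $\delta^0(G)\ge(1/2-\eps)n$. Each vertex is then non-adjacent to at most $2\eps n$ vertices, itself included. In particular $n\ge2^{600k-1}$.

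\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:ramsey}
For $t\ge1$, every set $X$ of more than $(2^t-2)\eps n$ vertices contains a transitive $t$-set.
\end{lemma}

\begin{proof}
This is clear for $t=1$. For $t\ge2$, pick $v\in X$. One of $N^+(v)\cap X$ and $N^-(v)\cap X$ has size at least $(|X|-2\eps n)/2>(2^{t-1}-2)\eps n$. By induction it contains a transitive $(t-1)$-set, to which we add $v$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $t:=10k$. Let $X,Y\subseteq V$ be sets of size at least $2n/5$, not necessarily disjoint, and partition each of them into at most $2^t$ classes. Then there are transitive $t$-sets $B$ and $C$ with $B\Rightarrow C$, such that $B$ lies in a class of $X$ and $C$ lies in a class of $Y$.
\end{lemma}

\begin{proof}
Note that $\eps=2^{-60t}$. Let $W$ be the set of vertices with fewer than $n/25$ out-neighbors in $Y$, and put $W_1:=W\cap Y$ and $W_2:=W\setminus Y$. If $W_1\ne\emptyset$, then by averaging some vertex of $W_1$ has at least $|W_1|/2-\eps n$ out-neighbors in $W_1\subseteq Y$. Hence $|W_1|\le(2/25+2\eps)n$. If $W_2\ne\emptyset$, then some $w\in W_2$ has at most $|W_2|/2$ out-neighbors in $W_2$, and so
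\[
\left(\frac12-\eps\right)n\le d^+(w)\le\frac n{25}+|V\setminus Y|-\frac{|W_2|}2\le\frac n{25}+\frac{3n}5-\frac{|W_2|}2 .
\]
Hence $|W_2|\le(7/25+2\eps)n$. It follows that $|X\setminus W|\ge(1/25-4\eps)n\ge n/50$.

Some class of $X$ therefore has at least $2^{-t}n/50\ge2^{50t}\eps n$ vertices outside $W$. By Lemma~\ref{lem:ramsey}, these include a transitive set $T$ of size $50t$. There are at least $2tn$ edges from $T$ to $Y$. At most $tn$ of them end at vertices with fewer than $t$ in-neighbors in $T$, so at least $n/50$ vertices of $Y$ have at least $t$ in-neighbors in $T$.

Among these vertices, at least $2^{-51t}n/50\ge2^t\eps n$ lie in the same class of $Y$ and have the same in-neighbors in $T$. Lemma~\ref{lem:ramsey} gives a transitive $t$-set $C$ among them. Let $B$ consist of $t$ of their common in-neighbors in $T$.
\end{proof}

\subsection{The connecting lemma}

\begin{lemma}[Connecting lemma for oriented graphs]\label{lem:con-or}
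Let $R,L,F\subseteq V$ with $|R|=|L|=10k$ and $|F|\le n/25$. There are $k$-sets $R'\subseteq R$ and $L'\subseteq L$ and transitive $k$-sets $B,C\subseteq V\setminus F$ with $R'\Rightarrow B\Rightarrow C\Rightarrow L'$.
\end{lemma}

\begin{proof}
Suppose that exactly $m$ vertices have at least $k$ in-neighbors in $R$. Counting the edges that start in $R$ gives $10k(1/2-\eps)n\le10km+k(n-m)$, so $m\ge(4-10\eps)n/9\ge11n/25$. Thus the set $X$ of these vertices outside $F$ has size at least $2n/5$. Partition $X$ according to the in-neighborhood in $R$.

Symmetrically, at least $2n/5$ vertices outside $F$ have at least $k$ out-neighbors in $L$. Call this set $Y$ and partition it according to the out-neighborhood in $L$.

Apply Lemma~\ref{lem:cross} and shrink the resulting sets $B$ and $C$ to size $k$. By the choice of the partitions, $B$ has $k$ common in-neighbors in $R$, and $C$ has $k$ common out-neighbors in $L$.
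\end{proof}

\subsection{The absorbing lemma}

\begin{definition}
An \emph{absorber} is a triple $(L,S,R)$ of non-empty transitive sets with $|L|=|R|=10k$, $L\Rightarrow R$ and $L\Rightarrow S\Rightarrow R$.
\end{definition}

\begin{lemma}[Absorbing lemma]\label{lem:abs}
Let $F,U\subseteq V$ with $|F|\le n/25$, $U\ne\emptyset$ and $|U\cap F|\le20k$. There is an absorber $(L,S,R)$ with $S\subseteq U$ and $L,R\subseteq V\setminus F$. If $|U|\ge n/(500k)$, then we may take $|S|=200k$.
\end{lemma}

\begin{proof}
If $|U|\ge n/(500k)$, then $|U\setminus F|\ge n/(1000k)\ge2^{220k}\eps n$. By Lemma~\ref{lem:ramsey}, $U\setminus F$ contains a transitive set of size $220k$. Let $L$ be its first $10k$ vertices, $R$ its last $10k$ vertices, and $S$ the rest.

Otherwise, pick any $v\in U$ and put $S:=\{v\}$. Both $N^-(v)\setminus F$ and $N^+(v)\setminus F$ have size at least $2n/5$. Lemma~\ref{lem:cross}, with trivial partitions, gives $L$ in the first set and $R$ in the second.
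\end{proof}

\section{Proofs of Theorems~\ref{thm:square} and~\ref{thm:main}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
Part (ii) was proved in Section~\ref{sec:ex}. Let $G$ be as in (i).

\smallskip
\textbf{Building the chain.}
We proceed in rounds. After round $i\ge1$ we will have absorbers $(L_j,S_j,R_j)$ for $1\le j\le i$, and a chain of pairwise disjoint transitive sets
\begin{equation}\label{eq:chain}
L_1\Rightarrow R_1'\Rightarrow B_1\Rightarrow C_1\Rightarrow L_2'\Rightarrow R_2'\Rightarrow B_2\Rightarrow C_2\Rightarrow\dots\Rightarrow L_i'\Rightarrow R_i ,
\end{equation}
where $L_j'\subseteq L_j$ and $R_j'\subseteq R_j$. For $i=1$ the chain is just $L_1\Rightarrow R_1$. The two end sets have size $10k$, and the $4(i-1)$ \emph{inner} sets have size $k$. The sets $S_j$ are allowed to meet the chain.

Let $F_i$ be the union of the sets in~\eqref{eq:chain}. Let $U_i$ be the set of vertices that lie neither in an inner set nor in $S_1\cup\dots\cup S_i$. Then $U_i\cap F_i\subseteq L_1\cup R_i$, so $|U_i\cap F_i|\le20k$. We start with $F_0:=\emptyset$ and $U_0:=V$, and we stop when $U_i=\emptyset$.

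In round $i+1$, apply Lemma~\ref{lem:abs} to $F_i$ and $U_i$ to get $(L_{i+1},S_{i+1},R_{i+1})$, with $|S_{i+1}|=200k$ if $|U_i|\ge n/(500k)$. If $i\ge1$, apply Lemma~\ref{lem:con-or} to $R_i$, $L_{i+1}$ and $F:=F_i\cup L_{i+1}\cup R_{i+1}$ to get
\[
R_i'\Rightarrow B_i\Rightarrow C_i\Rightarrow L_{i+1}' .
\]
Replace $R_i$ by $R_i'$ in the chain, and append $B_i,C_i,L_{i+1}',R_{i+1}$.

We must check that the sets to be avoided have size at most $n/25$. Inner sets never change, so $U_{j}\subseteq U_{j-1}\setminus S_{j}$ for every completed round $j$. In particular, the sets $S_j$ are pairwise disjoint. At most $n/(200k)$ rounds begin with at least $n/(500k)$ vertices in the current set $U_{j-1}$, since each removes at least $200k$ of them. At most $n/(500k)$ rounds begin with fewer, since each removes at least one. So the number $i$ of completed rounds is always at most $7n/(1000k)$, and every set to be avoided has size at most
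\[
4ki+40k\le\frac{7n}{250}+40k\le\frac n{25}.
\]
The process therefore runs until $U_m=\emptyset$ for some $m$.

\smallskip
\textbf{Closing the cycle and final absorption.}
Apply Lemma~\ref{lem:con-or} to $R_m$, $L_1$ and $F_m$. This gives a cyclic sequence of $4m$ pairwise disjoint transitive $k$-sets
\[
L_1'\Rightarrow R_1'\Rightarrow B_1\Rightarrow C_1\Rightarrow\dots\Rightarrow L_m'\Rightarrow R_m'\Rightarrow B_m\Rightarrow C_m\Rightarrow L_1' .
\]
Their union $Z$ contains every inner set. As $U_m=\emptyset$, each vertex outside $Z$ lies in exactly one $S_j$. For each $j$, place $S_j\setminus Z$ between $L_j'$ and $R_j'$, and list every set in its transitive order. We obtain a cyclic ordering of $V$.

Suppose that $y$ comes at most $k$ places after $x$ in this ordering. Then none of the $4m$ sets of size $k$ lies entirely between them. So $x$ and $y$ lie in the same set, or in two consecutive sets among the $4m$, or in $L_j'$ and $S_j\setminus Z$, or in $S_j\setminus Z$ and $R_j'$. In each case $xy$ is an edge. Thus $G$ contains the $k$th power of a Hamilton cycle.\qed

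\subsection{Proof of Theorem~\ref{thm:square}}
By assumption, $\md(v,V)\le(2/5-\eta)n$ for all $v\in V$. We use Hoeffding's inequality~\cite{Hoe}: if $Z$ is a sum of $n$ independent random variables, each confined to an interval of length $2$, then $\mathbb P(Z\le\mathbb EZ-\lambda)\le e^{-\lambda^2/(2n)}$ for all $\lambda>0$.

\smallskip
\textbf{Choosing a reservoir.}
Put each vertex into $\RR$ independently with probability $1/20$. By Markov's inequality, $|\RR|\le n/10$ with probability at least $1/2$. For $v\in V$, the variable
\[
Z_v:=\frac{2|\RR|}5-\md(v,\RR)=\sum_{w\in\RR}\left(\frac25-\md(v,\{w\})\right)
\]
has mean at least $\eta n/20$. So $\mathbb P(Z_v\le\eta n/40)\le e^{-\eta^2n/3200}$. For large $n$, a union bound shows that we can fix $\RR$ with
\begin{equation}\label{eq:res}
|\RR|\le n/10\qquad\text{and}\qquad\md(v,\RR)\le2|\RR|/5-100\quad\text{for all }v\in V.
\end{equation}

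\textbf{Covering, connecting and inserting.}
Let $U:=V\setminus\RR$. Then $|U|\ge9n/10$, so $\md(v,U)\le2n/5\le(|U|-n/10)/2$ for all $v$. Lemma~\ref{lem:cover} partitions $U$ into at most $10$ disjoint $2$-paths, each with at least $n/10\ge4$ vertices.

Arrange these paths cyclically. Use Lemma~\ref{lem:con-di} to connect the last edge of each to the first edge of the next, every time through the unused part $\RR'$ of $\RR$. This is possible because $|\RR\setminus\RR'|\le9\cdot13$, so that \eqref{eq:res} gives $\md(v,\RR')\le2|\RR'|/5-20$ for all $v$.

We obtain a $2$-cycle on at least $9n/10$ vertices. Since $\md(v,V)\le2n/5<\frac12\cdot\frac{9n}{10}$ for all $v$, Lemma~\ref{lem:insert} lets us insert the remaining vertices one at a time. The result is the square of a Hamilton cycle.\qed

\section{Further discussion}\label{sec:conc}

The proof of Theorem~\ref{thm:square} needs only $\eta n\ge4000$ and $ne^{-\eta^2n/3200}<1/2$. It therefore applies once $n\ge C\eta^{-2}\log(1/\eta)$, for an absolute constant $C$. For higher powers, a conjecture in~\cite{DHLMPT} allows about $2n/(k+3)$ missing edges at each vertex. A missing edge can rule out $k$ positions on a $k$-cycle, so the count in Lemma~\ref{lem:insert} is too weak for that conjecture when $k\ge4$.

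In Theorem~\ref{thm:main} we have not tried to optimize the constant $600$. It would be interesting to know how close the true exponent is to the one governing the largest tournaments without a transitive $(k+1)$-set.

\end{document}
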